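\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\smb}{sb}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Monodromy of a vanishing period : \\
A Torelli theorem for degenerations with several parameters.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Consider a holomorphic map germ $(\C^n,0)\to(\C^k,0)$, $n>k$, which defines an isolated complete intersection singularity and has a reduced discriminant. We prove that it is determined, up to a change of coordinates in the source, by its discriminant and the complex local system of its vanishing cohomology. The same holds for families of hypersurface singularities with reduced discriminant and singular total space. No integral lattice, polarization or Hodge filtration is needed, and the special fibre may have any dimension and modality.\\
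It follows that two such maps which are topologically right equivalent are analytically right equivalent. It also follows that every isolated hypersurface singularity is determined by a single multivalued period of any of its morsifications. Finitely many Puiseux terms of the critical values, together with the Dynkin diagram, are enough as well. Using generic linear forms, we obtain a statement for germs with an arbitrary critical locus.

\parag{AMS Classification} 32 S 25, 32 S 30, 32 S 40, 14 C 34.

\parag{Key words} Vanishing period, Brieskorn module, Torelli theorem, discriminant, monodromy, morsification, topological right equivalence.

\tableofcontents

\section*{Introduction}

Let $\pi:(X,0)\to(S,0)$ be a germ of degeneration of complex manifolds of dimension $m\geq 1$, with an isolated singular point on the special fibre. Integrating a relative holomorphic $m$-form on a horizontal family of cycles gives a {\bf vanishing period}
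$$ I(s)=\int_{\delta(s)}\omega ,$$
which is a multivalued function on the complement of the discriminant $\Delta\subset S$. When $S$ is a disc, the asymptotic expansions of these functions are governed by the Brieskorn module [Br.70], and those of one given form by a fresco in the sense of D. Barlet [B.12]. We study the inverse problem: {\em do the vanishing periods determine the singularity?}

Over a disc, the monodromy and even the abstract (a,b)-module are too weak, since they are constant along a family of quasi-homogeneous singularities. C. Hertling conjectured that the Brieskorn module determines a function up to right equivalence once the Milnor lattice and the Seifert form are added. The infinitesimal version is a theorem ([S.91], [H.02]). The conjecture is known in modality at most $2$ and for some special families, and a generic version is known for many semi-quasi-homogeneous singularities (see [H.11], [G-H.17]).

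We show that with one more parameter the answer is positive for every isolated hypersurface singularity, and that much less information is needed. Call a degeneration a {\bf Lefschetz family} when, over a general point of $\Delta$, the total space is smooth and the fibre has a single ordinary double point. This says that the discriminant is reduced. Our main result contains the following statement (corollary \ref{Torelli} and theorem \ref{top}).

\begin{quote}
{\em Let $\pi,\pi':(\C^n,0)\to(\C^k,0)$, $n>k$, be Lefschetz families of isolated complete intersection singularities. The following properties are equivalent:
\begin{enumerate}[i)]
\item $\pi'=\pi\circ h$ for a germ of biholomorphism $h$;
\item $\pi'=\pi\circ h$ for a germ of homeomorphism $h$;
\item $\pi$ and $\pi'$ have the same discriminant, and their local systems of vanishing cohomology are isomorphic over $\C$.
\end{enumerate}}
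\end{quote}

For $k=1$ this only concerns Morse points. For $k\geq 2$ it applies to every finitely left-right determined singular germ, and to the map $(F,\xi)$ defined by any morsification $F(x,\xi)$ of any isolated singularity.

It is an analogue, for fibres of positive dimension, of the theorem that a normal branched covering is determined by its branch locus and its monodromy [G-R.58]. Two groups of earlier results are close to it. Wirthm\"uller [W.80] proved that the discriminant of a versal deformation determines the singularity, and Gaffney, du Plessis and Wilson extended this to wide classes of maps with a {\em normal} critical space ([P-W.85], [G-P-W.97]). There the critical space is recovered by normalizing the discriminant. For $k=2$ normality forces the special fibre to be of type $A_\mu$, and in general the discriminant does not determine the map. On the other hand Looijenga and Deligne for the simple singularities, and Hertling and Roucairol for the simple elliptic ones, proved that critical values and distinguished bases determine the general points of the unfolding ([L.74], [H-R.18]).

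\smallskip

The article is organized as follows. Section 1 introduces the module of periods $E$, which is free by a theorem of Greuel, and its symbol map onto the ring of the critical space.

\smallskip

In section 2 we describe $E$ at a general point of $\Delta$ by conditions on asymptotic expansions. The main ingredient is Malgrange's positivity theorem.

\smallskip

In section 3 we prove the Torelli theorem. As $E$ is free, Hartogs' theorem shows that the local system determines it at the origin too. We then recover the {\em ring} of the critical space, which need not be normal, and conclude by the method of Mather and Yau [M-Y.82] in the form given by Gaffney and Hauser [G-Ha.85]. The argument reduces the Torelli problem to the general points of $\Delta$, whatever singularities occur there.

\smallskip

Section 4 gives the applications. The first is topological rigidity. It contrasts with the case of a single function, where topological right equivalence does not even preserve the multiplicity [O.26]. Then we show that an isolated singularity is determined by the Dynkin diagram and an explicit finite part of the critical values of a morsification, or by one multivalued period. Finally we treat functions with non isolated singularities.

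\smallskip

We do not prove Hertling's conjecture, whose data live over a disc. The extra parameter is essential for our argument.

\section{Preliminaries.}

\subsection{Families and their critical spaces.}

We denote by $S$ a small polydisc with center $0$ in $\C^k$, and we fix an integer $m\geq1$. A {\bf family} is a flat germ $\pi:(X,0)\to(S,0)$ whose general fibre is smooth and whose fibre $X_0$ is a complete intersection of dimension $m$ with an isolated singular point at $0$. We may write
$$ X=\{(x,s)\in\C^{m+c}\times S \ /\ G(x,s)=0\},\qquad G=(G_1,\dots,G_c).$$
We use Milnor representatives: $x$ lies in a small ball, and $S$ is small with respect to this ball. When $X$ is smooth, $\pi$ is a map germ $(\C^{m+k},0)\to(\C^k,0)$, and an isomorphism over $S$ is a right equivalence.

Put $\OO:=\C\{x,s\}$ and
$$K(G):=(G_1,\dots,G_c).\OO^c+\sum_i\OO.\frac{\partial G}{\partial x_i},\qquad T:=\OO^c\big/K(G).$$
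The {\bf critical space} $C\subset X$ is defined by the $c\times c$ minors of $\partial G/\partial x$. The space $C$ and the $\OO_C$-module $T=\mathcal{E}xt^1(\Omega^1_{X/S},\OO_X)$ do not depend on the embedding. Two cases will matter.
\begin{itemize}
\item If $X_0$ is a hypersurface singularity we may take $c=1$, and $T\simeq\OO_C$.
\item If $X$ is smooth we may take $G=\pi(x)-s$. Then $T$ is the quotient of $\OO_C^k$ by the image of $d\pi$.
\end{itemize}

We refer to [L.84] for the following facts. The space $C$ is finite over $S$, and its image is the {\bf discriminant} $\Delta$. Over $S\setminus\Delta$ the map $\pi$ is a fibration, whose fibre has the homotopy type of a bouquet of $\mu\geq1$ spheres of dimension $m$. We denote by $\V$ the local system $s\mapsto H^m(X_s,\C)$ on $S\setminus\Delta$.

As $\Delta\neq S$, the codimension of $C$ in $X$ takes its maximal value $m+1$. So the Eagon-Northcott and Buchsbaum-Rim complexes are exact ([E.95], A2.6), and
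\begin{equation}\label{CM}
\pi_*\OO_C \ \text{ and } \ \pi_*T \ \text{ are Cohen-Macaulay $\OO_S$-modules of dimension } k-1 .
\end{equation}
In particular $\Delta$ is a hypersurface. A property holds at a {\bf general point} of $\Delta$ when it holds outside an analytic subset of $\Delta$ of codimension $\geq2$ in $S$.

\begin{defn}
A family is {\bf admissible} when $X$ is smooth along $X_s$ for a general point $s$ of $\Delta$. It is a {\bf Lefschetz family} when, moreover, such a fibre $X_s$ has exactly one singular point, which is an ordinary double point.
\end{defn}

Call $s\in\Delta$ a {\bf good point} when $\Delta$ is smooth at $s$, $X$ is smooth along $X_s$, and $C_{red}\to\Delta$ is an unramified covering near $s$. In an admissible family a general point of $\Delta$ is good. Near a good point choose coordinates $(u,v)\in\C\times\C^{k-1}$ with $\Delta=\{u=0\}$. The small discs $D=\{v=\text{constant}\}$ centered on $\Delta$ will be called {\bf transversal discs}.

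The map $v\circ\pi$ is a submersion along $X_s$. This is clear outside $C$, and at a point of $C$ its restriction to $C_{red}$ is a local isomorphism. So $Y:=\pi^{-1}(D)$ is a Stein manifold of dimension $m+1$. The function $u:Y\to D$ has finitely many critical points, all in $\{u=0\}$, and their Milnor algebras are the local rings of $C_D:=C\times_SD$.

\begin{lemma}\label{vanishing}
In an admissible family, a section of $\pi_*\OO_C$ or of $\pi_*T$ is zero as soon as its restriction to every transversal disc through a general point of $\Delta$ is zero.
\end{lemma}

\parag{Proof} By (\ref{CM}), near a good point these modules are free of finite rank over the ring of functions of $v$. So the section is supported in codimension $\geq 2$ in $S$. A Cohen-Macaulay module has no embedded component, so the section is zero. $\hfill\blacksquare$

\subsection{The module of periods and the symbol map.}

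Let $\omega:=dx_1\wedge\dots\wedge dx_{m+c}\big/dG_1\wedge\dots\wedge dG_c$. It restricts to a nowhere vanishing holomorphic $m$-form on the smooth part of each fibre.

Let $S'$ be a connected locally closed submanifold of $S$ which is not contained in $\Delta$. For $U$ open in $S'$ and $\varphi$ holomorphic on $\pi^{-1}(U)$, the cohomology classes of $\varphi.\omega$ give a holomorphic section $[\varphi.\omega]$ of $\V\otimes\OO_{S'}$ on $U\setminus\Delta$. The sections which are of this form locally on $S'$ make up an $\OO_{S'}$-module $E_{S'}$. We call $E:=E_S$ the {\bf module of periods}.

We use the following theorem of Greuel ([G.75]; see also [L.84], chapter 8). For a single function it is due to Brieskorn and Sebastiani.

\begin{thm}\label{Greuel}
Let $\Phi:\mathcal{X}\to B$ be a small Milnor representative of a map germ $(\C^{m+N},0)\to(\C^N,0)$ which defines an isolated complete intersection singularity of dimension $m\geq1$. Then
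$$\mathcal{H}:=\Phi_*\Omega^{m+N}_{\mathcal{X}}\big/d\Phi_1\wedge\dots\wedge d\Phi_N\wedge d\big(\Phi_*\Omega^{m-1}_{\mathcal{X}}\big)$$
is a free $\OO_B$-module of rank $\mu$. Outside the discriminant, division by $d\Phi_1\wedge\dots\wedge d\Phi_N$ identifies it with the bundle of $m$-th cohomology groups of the fibres. Its Gauss-Manin connection is regular along the discriminant.
\end{thm}

\begin{cor}\label{free}
The module $E$ is free of rank $\mu$. A basis of $E$ gives a basis of $H^m(X_s,\C)$ for each $s\notin\Delta$, and it restricts to a basis of $E_{S'}$. Moreover
$$\smb:E\to\pi_*\OO_C,\qquad [\varphi.\omega]\mapsto\varphi_{\vert C}$$
is a well defined surjective $\OO_S$-linear map. We call it the {\bf symbol map}.
\end{cor}

\parag{Proof} Apply the theorem to $\Phi:=(G,s)$. Our family is the restriction of $\Phi$ over $\{0\}\times S$. Let $e_i=[\varphi_i.\omega]$, $i\in[1,\mu]$, be a basis of $\mathcal{H}$. Locally on $S'$, a holomorphic function $\varphi$ on $\pi^{-1}(U)$ extends by Cartan's theorem B to a function $\tilde\varphi$ on the preimage of an open set of $B$. Write $[\tilde\varphi.\omega]=\sum a_i.e_i$. This shows that the restrictions of the $e_i$ generate $E_{S'}$. They are independent, because they give a basis of the cohomology of each smooth fibre.

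The denominator of $\mathcal{H}$ consists of forms whose coefficient lies in the ideal of the $c\times c$ minors of $\partial G/\partial x$. So $\tilde\varphi\equiv\sum a_i.\varphi_i$ modulo this ideal. Take $S'=S$. If $[\varphi.\omega]=0$, the $a_i$ vanish on $S$, and so $\varphi_{\vert C}=0$. Hence $\smb$ is well defined. It is surjective by theorem B. $\hfill\blacksquare$

\section{Periods in codimension one.}

\subsection{A characterization by asymptotic expansions.}

Let $\Xi$ be the space of finite sums of terms $\psi(u).u^{\lambda-1}.(Log\,u)^j$, with $\psi\in\C\{u\}$, $j\in\mathbb{N}$ and $\lambda$ a positive rational number. These are the convergent versions of the expansions considered in [B.12]. Note that a single valued element of $\Xi$ is holomorphic at $0$.

Let $s\in\Delta$ and let $p$ be a singular point of $X_s$. The germ of $\pi$ at $p$ is again a family. We denote by $\V_p$ its local system, defined near $s$, and by
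$$r_p:\V\to\V_p$$
the restriction to the local Milnor fibre.

Assume now that $s$ is good and that $D$ is a transversal disc centered at $s$. Let $E_p$ be the module of periods of the germ $u:(Y,p)\to(D,0)$. It is the usual Brieskorn module of this function germ. By corollary \ref{free} it has a symbol map onto the Milnor algebra $\OO_{C_D,p}$.

\begin{prop}\label{disc}
Let $\sigma$ be a holomorphic section of $\V\otimes\OO_D$ on a punctured neighbourhood of $u=0$. It belongs to the stalk $E_{D,0}$ if and only if
\begin{enumerate}[i)]
\item $r_p(\sigma)\in E_p$ for each singular point $p$ of $X_s$;
\item $\langle\sigma,\delta(u)\rangle\in\Xi$ for each horizontal family $\delta(u)\in H_m(X_u,\C)$.
\end{enumerate}
\end{prop}

\parag{Proof} The elements of $E_{D,0}$ are the sections $[\alpha/du]$, where $\alpha$ is a holomorphic $(m+1)$-form on $Y$ and $D$ is allowed to shrink. They satisfy i).

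By regularity and the monodromy theorem, their periods have convergent expansions in powers of $u$ and $Log\,u$, with rational exponents. The exponents are $>-1$ by Malgrange's positivity theorem [M.74]. We recall the argument, to make clear that it applies to all cycles and not only to those which vanish at $s$. By the triviality theorem for proper subanalytic maps (see [D-M.96]), an integral family $\delta(u)$, $0<u\leq u_0$, is represented by the slices of a relatively compact subanalytic chain $\Gamma$ of dimension $m+1$ in $Y$. This chain has finite volume, so
$$\int_0^{u_0}\Big\vert\int_{\delta(u)}\alpha/du\,\Big\vert\,du\ \leq\ \int_\Gamma\vert\alpha\vert\ <+\infty .$$
This excludes the exponents $\leq-1$ and proves ii).

\smallskip

Conversely, let $\sigma$ satisfy i) and ii). We first remark that the map $E_{D,0}\to\oplus_pE_p$ is surjective. Indeed, the class in $E_p/u.E_p$ of a form depends only on a finite jet of this form at $p$ ([Br.70], section 3). Finitely many jets can be prescribed on the Stein manifold $Y$, and Nakayama's lemma applies. After subtracting an element of $E_{D,0}$, we may therefore assume that $r_p(\sigma)=0$ for all $p$.

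For $D$ small and $u\neq 0$ we have the exact sequence of vanishing cycles
$$H^m(Y,\C)\longrightarrow H^m(X_u,\C)\overset{\oplus r_p}{\longrightarrow}\oplus_p\,(\V_p)_u .$$
So $\sigma=\sum\psi_i(u).\varepsilon_i$, where the $\varepsilon_i$ are independent horizontal sections coming from $H^m(Y,\C)$ and the $\psi_i$ are single valued. By ii) each $\psi_i$ lies in $\Xi$, so it is holomorphic at $0$. As $Y$ is a Stein manifold, $\varepsilon_i$ is represented by a closed holomorphic $m$-form $\eta_i$ on $Y$. Then $\sigma=[\alpha/du]$ with $\alpha:=\sum\psi_i(u).du\wedge\eta_i$. $\hfill\blacksquare$

\parag{Remark} At an ordinary double point, condition i) says that the period of $\sigma$ on the vanishing cycle lies in $u^{(m-1)/2}.\C\{u\}$. $\hfill\square$

\subsection{Isomorphisms realized along the discriminant.}

From now on $X$ and $X'$ are two families over $S$, with fibres of the same dimension $m$. The objects attached to $X'$ carry a prime.

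\begin{defn}\label{realized}
Assume that $\Delta=\Delta'$ and let $\gamma:\V\to\V'$ be an isomorphism of complex local systems. We say that $\gamma$ is {\bf realized} at $s\in\Delta$ when there exist a bijection $p\mapsto p'$ between the singular points of $X_s$ and those of $X'_s$, isomorphisms of germs $h_p:(X',p')\to(X,p)$ over $S$, and constants $c_p\in\C^*$, such that near $s$
$$ r_{p'}\circ\gamma=c_p.\,h_p^*\circ r_p .$$
\end{defn}

\begin{lemma}\label{nodes}
If $X$ and $X'$ are Lefschetz families with the same discriminant, every isomorphism $\gamma:\V\to\V'$ is realized at a general point of $\Delta$.
\end{lemma}

\parag{Proof} Let $s$ be general, and let $p$ and $p'$ be the two double points. By the Morse lemma with parameters, both germs of families are isomorphic over $S$ to $(z,v)\mapsto(z_0^2+\dots+z_m^2,v)$. This gives $h_p$. The systems $\V_p$ and $\V'_{p'}$ have rank $1$, and $r_p$ is the evaluation on the vanishing cycle $\delta$. So it is enough to show that $r_p\neq0$, $r_{p'}\neq 0$ and $\gamma(Ker\,r_p)=Ker\,r_{p'}$.

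Our family is induced from a versal deformation of $X_0$, and $\delta$ is one of its vanishing cycles. These cycles generate the homology of the Milnor fibre. Up to sign they form one orbit of the monodromy group, and this group is generated by their Picard-Lefschetz transformations ([L.84], chapter 7). In particular $\delta\neq0$, so $r_p\neq 0$. Likewise $r_{p'}\neq0$.

If $\mu=1$, both kernels are zero. Assume $\mu\geq2$. Then $\delta$ is not in the radical of the intersection form. Otherwise all vanishing cycles would be in the radical, the monodromy group would be trivial, and $\delta$ alone would generate the homology. The local monodromy around $\Delta$ acts on $\V$ by
$$\sigma\mapsto\sigma\pm\langle\sigma,\delta\rangle.(\,\cdot\,,\delta),$$
where $(\,,\,)$ is the intersection form. So $Ker\,r_p$ is the space of invariants of this monodromy. The same holds for $X'$, and $\gamma$ preserves invariants. $\hfill\blacksquare$

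\section{The Torelli theorem.}

This section is devoted to the proof of the following result.

\begin{thm}\label{main}
Let $X$ and $X'$ be admissible families over $S$ with the same discriminant $\Delta$. Assume that one of the following conditions holds:
\begin{enumerate}[a)]
\item $X_0$ and $X'_0$ are hypersurface singularities;
\item $X$ and $X'$ are smooth.
\end{enumerate}
If there is an isomorphism $\gamma:\V\to\V'$ which is realized at a general point of $\Delta$, then the germs $(X,0)$ and $(X',0)$ are isomorphic over $S$.
\end{thm}

With lemma \ref{nodes} this gives at once:

\begin{cor}\label{Torelli}
Two Lefschetz families satisfying a) or b) are isomorphic over $S$ if and only if they have the same discriminant and the complex local systems $\V$ and $\V'$ are isomorphic.
\end{cor}

\subsection{Recovering the critical space.}

In this subsection $X$ and $X'$ are admissible and $\gamma$ is realized at a general point of $\Delta$. Fix an analytic subset $Z\subset\Delta$, of codimension $\geq2$ in $S$, such that each point of $\Delta\setminus Z$ is good for both families and $\gamma$ is realized there.

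\begin{prop}\label{Hartogs}
We have $\gamma(E)=E'$.
\end{prop}

\parag{Proof} Let $D$ be a transversal disc centered on $\Delta\setminus Z$. The periods of $\gamma(\sigma)$ are periods of $\sigma$, and $h_p^*(E_p)=E'_{p'}$. So $\gamma$ preserves the two conditions of proposition \ref{disc}, and $\gamma(E_{D,0})=E'_{D,0}$.

Let $A$ be the matrix of $\gamma$ in bases of $E$ and $E'$. It is holomorphic on $S\setminus\Delta$. By corollary \ref{free}, its restriction to each such disc is holomorphic at the center. So, in coordinates $(u,v)$ near a point of $\Delta\setminus Z$, the negative coefficients of its Laurent expansion in $u$ vanish. Thus $A$ is holomorphic on $S\setminus Z$, and then on $S$ by Hartogs' theorem. The same argument applies to $A^{-1}$. $\hfill\blacksquare$

\begin{prop}\label{ring}
There is an isomorphism of $\OO_{S,0}$-algebras $\theta:\OO_{C,0}\to\OO_{C',0}$. Under a) or b) there is also a $\theta$-linear isomorphism $T_0\to T'_0$.
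\end{prop}

\parag{Proof} Let $e=[\varphi.\omega]$ be a section of $E$ near $0$. By proposition \ref{Hartogs} we may write $\gamma(e)=[\varphi'.\omega']$. Take a transversal disc $D$ centered at $s\in\Delta\setminus Z$, and a singular point $p$ of $X_s$. Definition \ref{realized} gives
$$[\varphi'.\omega']=c_p.[h_p^*(\varphi.\omega)]\quad\text{in}\quad E'_{p'} .$$
Write $c_p.h_p^*\omega=\kappa_p.\omega'$. The function $\kappa_p$ is a unit which does not depend on $e$. Applying the symbol map of $E'_{p'}$ we obtain
\begin{equation}\label{key}
\smb'(\gamma(e))=\kappa_p.\,h_p^*\big(\smb(e)\big)\quad\text{in}\quad\OO_{C'_D,p'} .
\end{equation}
By lemma \ref{vanishing}, $\smb(e)=0$ if and only if $\smb'(\gamma(e))=0$. So $\gamma$ induces an $\OO_{S,0}$-linear bijection
$$\bar\gamma:\OO_{C,0}\to\OO_{C',0}.$$
Put $\kappa:=\bar\gamma(1)$. As $h_p^*$ is multiplicative, (\ref{key}) and lemma \ref{vanishing} give
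$$\kappa.\bar\gamma(\varphi.\psi)=\bar\gamma(\varphi).\bar\gamma(\psi)\qquad\forall\,\varphi,\psi\in\OO_{C,0}.$$
Choose $\varphi$ with $\bar\gamma(\varphi)=1$. Then $\kappa.\bar\gamma(\varphi^2)=1$, so $\kappa$ is invertible {\em at the origin}. Hence $\theta:=\kappa^{-1}.\bar\gamma$ is an isomorphism of $\OO_{S,0}$-algebras. By (\ref{key}) it induces $h_p^*$ on each $\OO_{C_D,p}$.

\smallskip

Under a) we have $T\simeq\OO_C$ and $T'\simeq\OO_{C'}$, and the proof is complete. Under b), $T$ and $T'$ are quotients of $\OO_C^k$ and $\OO_{C'}^k$. Let $w\in\OO_{C,0}^k$ have image zero in $T$. Since $\pi'=\pi\circ h_p$, the map $h_p^*$ sends the image of $d\pi$ onto the image of $d\pi'$. So the class of $\theta(w)$ in $T'$ restricts to zero over each of our discs, and it is zero by lemma \ref{vanishing}. Thus $\theta$, applied to each component, induces a map $T_0\to T'_0$. In the same way $\theta^{-1}$ induces its inverse. $\hfill\blacksquare$

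\subsection{From the critical space to the family.}

The next lemma is a version with parameters of the theorems of [M-Y.82] and [G-Ha.85], and we follow their method.

\begin{lemma}\label{MY}
Assume that there exist an isomorphism of $\OO_{S,0}$-algebras $\theta:\OO_{C,0}\to\OO_{C',0}$ and a $\theta$-linear isomorphism $T_0\to T'_0$. Then $(X,0)$ and $(X',0)$ are isomorphic over $S$.
\end{lemma}

\parag{Proof} Adding variables and equations, we embed both families in the same space $\C^{m+c}\times S$, with equations $G$ and $G'$. Let $\mm$ be the maximal ideal of $\OO=\C\{x,s\}$.

The map $\theta$ induces an isomorphism between two quotients of the vector space $\mm/(\mm^2+(s))$. Lift it to an automorphism $\Lambda$ of this space. Then we can lift $\theta(x_i)$ to an element $y_i\in\mm$ whose class is $\Lambda(x_i)$. The substitution $x_i\mapsto y_i$ is an automorphism of $\OO$ over $\OO_{S,0}$ which lifts $\theta$. After this change of coordinates we have an $\OO$-linear isomorphism $\OO^c/K(G)\to\OO^c/K(G')$. In the same way it lifts to a matrix $A\in GL_c(\OO)$. As $K(A.G)=A.K(G)$, we may replace $G$ by $A.G$ and assume that
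$$K(G)=K(G')=:K .$$

Put $G_\tau:=(1-\tau).G+\tau.G'$ for $\tau\in\C$, and let $X^\tau:=\{G_\tau=0\}$. The natural generators of $K(G_\tau)$ are affine functions of $\tau$ with values in $K$. They generate $K/\mm.K$ for $\tau=0$ and $\tau=1$. So they generate it for $\tau$ outside a finite set $\Sigma$ which contains neither $0$ nor $1$.

Fix $\tau_0\notin\Sigma$ and let $\tilde\OO:=\C\{x,s,\tau-\tau_0\}$. By Nakayama's lemma the same elements generate $\tilde\OO.K$. As $\partial G_\tau/\partial\tau=G'-G$ lies in $K$, there are $\zeta_i\in\tilde\OO$ and a matrix $M$ with entries in $\tilde\OO$ such that
$$\frac{\partial G_\tau}{\partial\tau}+\sum_i\zeta_i.\frac{\partial G_\tau}{\partial x_i}=M.G_\tau .$$
The flow of $\partial/\partial\tau+\sum\zeta_i.\partial/\partial x_i$ preserves $s$ and the ideal of the components of $G_\tau$. For $\tau$ near $\tau_0$ it gives an isomorphism over $S$ from $(X^{\tau_0},0)$ to the germ of $X^\tau$ at a point $(x(\tau),0)$ near the origin. This point is singular in its fibre.

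Near $(0,0,\tau_0)$ the singular points of the fibres form the support of $\tilde\OO^c/\tilde\OO.K$. This support is $C\times\C$, and it meets $\{s=0\}$ along the $\tau$-axis only. So $x(\tau)=0$. The isomorphism class of $(X^\tau,0)$ over $S$ is therefore locally constant on the connected set $\C\setminus\Sigma$. $\hfill\blacksquare$

\parag{Proof of theorem \ref{main}} Apply proposition \ref{ring} and lemma \ref{MY}. $\hfill\blacksquare$

\parag{Remarks}
\begin{enumerate}[i)]
\item Some condition on the general singular fibres is necessary in corollary \ref{Torelli}. The maps $(x,y,\xi)\mapsto(x^4+\lambda.x^2y^2+y^4,\xi)$, $\lambda^2\neq4$, have the same discriminant and isomorphic local systems, but their analytic type varies with $\lambda$.
\item Without a) or b), proposition \ref{ring} still recovers the critical space over $S$. We do not know a proof that the family is determined in that case. $\hfill\square$
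\end{enumerate}

\section{Applications.}

\subsection{Topological rigidity.}

\begin{thm}\label{top}
Let $X$ and $X'$ be families such that there exists a germ of homeomorphism $h:(X',0)\to(X,0)$ with $\pi\circ h=\pi'$. They are analytically isomorphic over $S$ in each of the following cases:
\begin{enumerate}[i)]
\item $X$ and $X'$ are smooth and $X$ is a Lefschetz family;
\item $X$ and $X'$ are admissible, satisfy a) or b), and have only simple singularities in the fibres over a general point of their discriminants.
\end{enumerate}
\end{thm}

\parag{Proof} Over a small $S$, choose Milnor representatives such that
$$h(X'_1)\subset X_1\subset h(X'_2)\subset X_2 .$$
The inclusions $X_1\subset X_2$ and $X'_1\subset X'_2$ induce isomorphisms on the cohomology of the fibres. Hence so does the middle inclusion. This gives an isomorphism $\gamma:=h^*:\V\to\V'$ outside $\Delta\cup\Delta'$.

The same argument applies at each pair of points $p=h(p')$. So $h$ preserves the local Milnor numbers. It therefore matches the singular points of the fibres, and $\Delta=\Delta'$. We also get isomorphisms $h^*:\V_p\to\V'_{p'}$ with $r_{p'}\circ\gamma=h^*\circ r_p$.

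In case i) the family $X'$ is then a Lefschetz family, since a singular point with Milnor number $1$ is an ordinary double point. Corollary \ref{Torelli} applies.

In case ii) let $s$ be a general point of $\Delta$. The germ of $\pi$ at $p$ has the form $(z,v)\mapsto(g(z,v),v)$, where $g$ is a $\mu$-constant family of simple singularities with critical value $0$. Such a family is trivial, so we may assume that $g$ does not depend on $v$. The same holds for the function $g'$ at $p'$.

Now $h$ restricts to a topological right equivalence between $g'$ and $g$. It preserves the Seifert form $L$ up to the sign given by the orientations. Indeed $L$ is the intersection pairing between the local homology groups modulo $\{Re\,g>0\}$ and modulo $\{Re\,g<0\}$, which are identified by a half turn in the target. For a simple singularity, $L+L^t$ is the form of the root lattice up to a sign which depends only on $m$ (see [A-G-V.88]). So $h$ preserves $L$, and $g$ and $g'$ have the same type.

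By [H.11], an isomorphism between Milnor lattices of simple singularities which preserves $L$ is induced, up to sign, by an analytic right equivalence. So $\gamma$ is realized at $s$ with $c_p=\pm1$, and theorem \ref{main} applies. $\hfill\blacksquare$

\subsection{Critical values and Dynkin diagrams.}

Let $f:(\C^{m+1},0)\to(\C,0)$ have an isolated singularity with Milnor number $\mu$. A {\bf morsification} of $f$ is a holomorphic germ $F(x,\xi)$, $\xi\in\C^{k-1}$, such that $F(x,0)=f(x)$ and $F(\cdot,\xi)$ has $\mu$ distinct critical values for general $\xi$. Then
$$\pi:(x,\xi)\mapsto(t,\xi):=(F(x,\xi),\xi)$$
is a Lefschetz family, and $\Delta$ is the graph of the critical values. Two morsifications are {\bf isomorphic} when these families are isomorphic over $S$. This means that $F'(x,\xi)=F(\psi(x,\xi),\xi)$ for a family of coordinate changes $\psi$ with $\psi(0,0)=0$. In particular $f$ and $f'$ are then right equivalent.

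We take the radius of $S$ in $\xi$ small with respect to its radius in $t$. Then $\pi_1(S\setminus\Delta)$ is generated by loops in a general disc $\{\xi=\xi_0\}$, by the theorem of Zariski and van Kampen. A distinguished system of paths in this disc gives a basis $\delta_1,\dots,\delta_\mu$ of the homology $H$ of the Milnor fibre. The corresponding loops act by
\begin{equation}\label{PL}
w\mapsto w+\lambda_i(w).\delta_i,\qquad\lambda_i(w):=\pm(w,\delta_i),
\end{equation}
where the sign depends only on $m$. The matrix of the numbers $(\delta_i,\delta_j)$ is the {\bf Dynkin diagram}. It is connected (see [A-G-V.88]).

\begin{thm}\label{Dynkin}
Let $F$ and $F'$ be morsifications of $f$ and $f'$.
\begin{enumerate}[i)]
\item If they have the same critical values, as functions of $\xi$, and the same Dynkin diagram for one distinguished system of paths, then they are isomorphic.
\item Assume that there is one parameter and that $\mu=\mu'\geq 2$. Assume that the Puiseux series $u_i$ and $u'_i$ of the critical values satisfy
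$$ord\,(u'_i-u_i)>\sum_{j\neq i}ord\,(u_i-u_j)\qquad\forall i\in[1,\mu].$$
For a small $\xi_0\neq0$, transport a distinguished system of paths by moving each $u_i(\xi_0)$ to $u'_i(\xi_0)$ along a segment. If the two resulting Dynkin diagrams are equal, then $f$ and $f'$ are right equivalent.
\end{enumerate}
\end{thm}

\parag{Proof} In case i) formula (\ref{PL}) shows that the monodromy representations are isomorphic, and corollary \ref{Torelli} applies.

In case ii) replace $\xi$ by a power of $\xi$, so that the $u_i$ and $u'_i$ become holomorphic. By our hypothesis
$$q(t,\xi):=\sum_i\,(u'_i-u_i).\prod_{j\neq i}\frac{t-u_j}{u_i-u_j}$$
is holomorphic and vanishes for $\xi=0$. For $\tau\in[0,1]$, the function $F+\tau.q(F,\xi)$ is a morsification of $f$. It has the same level sets as $F$, and its critical values are $u_i+\tau.(u'_i-u_i)$. For $\tau=1$ it has the critical values and the Dynkin diagram of $F'$, and we apply i). $\hfill\blacksquare$

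\parag{Example} The critical values alone are not enough. For a simple singularity, the map which sends a point of the miniversal unfolding to its set of critical values is finite and surjective [L.74]. So, after a ramification in $\xi$, any four distinct series $u_i(\xi)$ vanishing at $0$ are the critical values of a morsification of $A_4$ and also of a morsification of $D_4$. $\hfill\square$

\subsection{One vanishing period.}

A {\bf period} of a morsification $F$ is a function
$$I(t,\xi)=\int_{\delta(t,\xi)}\varphi(x,\xi).dx\big/d_xF ,$$
where $\varphi$ is any holomorphic function and $\delta$ is any horizontal family of classes in $H_m(X_{t,\xi},\C)$. We compare two morsifications by using Milnor representatives over the same $S$.

\begin{thm}\label{period}
Assume that a period of $F$ and a period of $F'$ coincide on a non empty open subset of $S$, and that this function is not single valued. Then $F$ and $F'$ are isomorphic. In particular $f$ and $f'$ are right equivalent.
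\end{thm}

\parag{Proof} Let $\Pi:=\pi_1(S\setminus(\Delta\cup\Delta'))$. It acts on the complex homology $H$ of the Milnor fibre of $F$, and it acts trivially on the radical $R$ of the intersection form.

Let $w\notin R$. By (\ref{PL}) the submodule generated by $w$ contains some $\delta_i$. Since the Dynkin diagram is connected, it contains all of them. So every proper submodule of $H$ is contained in $R$.

Let $P$ be the $\Pi$-module spanned by the determinations of our period $I$. As $I$ is not single valued, its cycle $\delta$ is not in $R$. So $\delta$ generates $H$, and $P$ is a non zero quotient of $H$. It follows that $W:=H/R$ is the unique simple quotient of $P$. The same holds for $W':=H'/R'$, and we get an isomorphism of $\Pi$-modules $\beta:W\to W'$.

Since $R\neq H$ and the diagram is connected, no $\delta_i$ lies in $R$. So each transformation (\ref{PL}) acts non trivially on $W$. Thus $\Delta$ is the union of those components of $\Delta\cup\Delta'$ around which $W$ has a non trivial monodromy. The same holds for $\Delta'$, and so $\Delta=\Delta'$.

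Use one distinguished system of paths for both morsifications. The equivariance of $\beta$ gives constants $c_i\in\C^*$ such that
$$\beta(\delta_i+R)=c_i.\delta'_i+R'\qquad\text{and}\qquad\lambda'_i\circ\beta=c_i.\lambda_i .$$
The map $\delta_i\mapsto c_i.\delta'_i$ is an isomorphism $H\to H'$ which lifts $\beta$. By these two relations it intertwines the transformations (\ref{PL}). So $\V\simeq\V'$, and corollary \ref{Torelli} applies. $\hfill\blacksquare$

\parag{Remark} For $\mu\geq2$, the period of $dx/d_xF$ on any vanishing cycle $\delta_j$ is not single valued. Indeed, choose $i\neq j$ with $(\delta_j,\delta_i)\neq0$. The variation of this period around the critical value $u_i$ is a non zero multiple of the period on $\delta_i$, whose leading term is a non zero multiple of $(t-u_i)^{(m-1)/2}$. So the expansion of this one period, near one double point of a nearby fibre, determines $f$. It therefore determines the Brieskorn module of $f$ and all the frescos which it contains. $\hfill\square$

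\subsection{Germs with an arbitrary critical locus.}

Let $f:(\C^n,0)\to(\C,0)$ be a singular germ whose critical locus has dimension $d\leq n-3$. This inequality can always be achieved by adding squares of new variables. A submersion $l:(\C^n,0)\to(\C^{d+1},0)$ allows us to consider $f$ as an unfolding of its restriction to $\{l=0\}$, with parameter $\xi=l$.

\begin{lemma}\label{generic}
For almost every linear map $l$, this unfolding is a morsification.
\end{lemma}

\parag{Proof} For almost every $l$, the space $Ker\,l$ meets the critical locus only at $0$, and it is transversal to the smooth part of $\{f=0\}$. Then the restriction of $f$ to $Ker\,l$ has an isolated singularity.

Write $\C^n=\C^{n-d-1}_x\times\C^{d+1}_y$ and $l=y-M.x$. The critical points of the function $x\mapsto f(x,\xi+M.x)$ are given by
$$\partial_xf+\partial_yf.M=0 .$$
For each $M$ and almost every $\xi$, the space $\{l=\xi\}$ does not meet the critical locus of $f$. Outside this locus the equation implies $\partial_yf\neq0$, so its left hand side is a submersion with respect to $M$. By Sard's theorem, all critical points are non degenerate for almost every $(M,\xi)$.

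Near a non degenerate critical point, the critical value is a holomorphic function of $(M,\xi)$ with differential $\partial_yf.(d\xi+dM.x)$. As $\partial_yf\neq0$, this differential determines $x$. So two distinct critical points have the same value only for $(M,\xi)$ in a countable union of locally closed hypersurfaces. We conclude by Fubini's theorem. $\hfill\blacksquare$

\begin{cor}
Let $l$ be as in lemma \ref{generic}. Let $f'$ be another singular germ on $(\C^n,0)$, and let $l'$ be a submersion onto $(\C^{d+1},0)$ such that $f'$ has an isolated singularity on $\{l'=0\}$. Then $f$ and $f'$ are analytically right equivalent in each of the following cases:
\begin{enumerate}[i)]
\item there is a germ of homeomorphism $h$ with $f\circ h=f'$ and $l\circ h=l'$;
\item $(f',l')$ is a morsification which shares a non single valued period with $(f,l)$.
\end{enumerate}
\end{cor}

\parag{Proof} Apply theorem \ref{top} i) or theorem \ref{period} to $(f,l)$ and $(f',l')$. $\hfill\blacksquare$

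\parag{Consequence} For an isolated singularity in at least three variables, one generic linear form is enough. A topological right equivalence which also preserves this linear form forces an analytic right equivalence. $\hfill\square$

\section*{Bibliography}

\begin{itemize}

\item{[A-G-V.88]} Arnold, V.I., Gusein-Zade, S.M. and Varchenko, A.N. {\it Singularities of differentiable maps}, vol. II, Birkh\"auser (1988).

\item{[B.12]} Barlet, D. {\it Asymptotics of a vanishing period: General existence theorem and basic properties of frescos}, arXiv preprint (January 2012).

\item{[Br.70]} Brieskorn, E. {\it Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), p. 103-161.

\item{[D-M.96]} van den Dries, L. and Miller, C. {\it Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), p. 497-540.

\item{[E.95]} Eisenbud, D. {\it Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math. 150, Springer (1995).

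\item{[G-Ha.85]} Gaffney, T. and Hauser, H. {\it Characterizing singularities of varieties and of mappings}, Invent. Math. 81 (1985), p. 427-447.

\item{[G-P-W.97]} Gaffney, T., du Plessis, A. and Wilson, L. {\it Map-germs determined by their discriminants}, in Stratifications, singularities and differential equations I, Travaux en Cours 54, Hermann (1997).

\item{[G-H.17]} Gauss, F. and Hertling, C. {\it $\mu$-constant monodromy groups and Torelli results for the quadrangle singularities and the bimodal series}, arXiv:1710.03507.

\item{[G-R.58]} Grauert, H. and Remmert, R. {\it Komplexe R\"aume}, Math. Ann. 136 (1958), p. 245-318.

\item{[G.75]} Greuel, G.-M. {\it Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. 214 (1975), p. 235-266.

\item{[H.02]} Hertling, C. {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. 151 (2002).

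\item{[H.11]} Hertling, C. {\it $\mu$-constant monodromy groups and marked singularities}, Ann. Inst. Fourier 61 (2011), arXiv:1108.0546.

\item{[H-R.18]} Hertling, C. and Roucairol, C. {\it Distinguished bases and Stokes regions for the simple and the simple elliptic singularities}, arXiv:1806.00996.

\item{[L.74]} Looijenga, E. {\it The complement of the bifurcation variety of a simple singularity}, Invent. Math. 23 (1974), p. 105-116.

\item{[L.84]} Looijenga, E. {\it Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Series 77 (1984).

\item{[M.74]} Malgrange, B. {\it Int\'egrales asymptotiques et monodromie}, Ann. Sc. Ec. Norm. Sup. 7 (1974), p. 405-430.

\item{[M-Y.82]} Mather, J. and Yau, S.S.-T. {\it Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. 69 (1982), p. 243-251.

\item{[O.26]} OpenAI, {\it Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three}, preprint (2026), github.com/openai/math.

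\item{[P-W.85]} du Plessis, A. and Wilson, L. {\it On right-equivalence}, Math. Z. 190 (1985), p. 163-205.

\item{[S.91]} Saito, M. {\it Period mapping via Brieskorn modules}, Bull. Soc. Math. France 119 (1991), p. 141-171.

\item{[W.80]} Wirthm\"uller, K. {\it Singularities determined by their discriminant}, Math. Ann. 252 (1980), p. 237-245.

\end{itemize}

\end{document}
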